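\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\T}{{\mathbb{S}^1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bu}{\bar u}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Small-scale noise in the viscous CH equation]
{Anomalous scaling limit and noise-induced blow-up for the viscous
Camassa--Holm equation with gradient noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

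\begin{document}

\begin{abstract}
We determine the limit of the viscous Camassa--Holm equation with gradient
noise when the noise moves to small scales at fixed intensity $\nu$. The
limit is deterministic, and the viscosity $\ep$ is replaced by $\ep+\nu$.
The noise also changes the nonlinearity: the gradient term in the pressure
is multiplied by $1+\nu/\ep$. We prove convergence, with a rate, for all
$H^1$ data. The new factor destroys the energy law. For every $\nu>3\ep$
there are sine waves for which the limit blows up in finite time. The $L^2$
norms of the stochastic solutions then diverge in probability, although each
of these solutions is global and the solution without noise is bounded. For
$2.1\,\ep\le\nu\le3\ep$ the limit is global for all data, so the transition
at $\nu=3\ep$ is sharp. It follows that noise of vanishing intensity can
destroy the vanishing viscosity limit. The convergence proof uses a normal
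form built from the local $L^2$ balance. The blow-up proof combines a
concavity maximum principle with a negative moment of the slope profile.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}

This paper concerns the viscous Camassa--Holm (CH) equation with gradient
noise,
\begin{equation}\label{eq:sch}
\begin{aligned}
0&=\d u+\bigl[uu_x+P_x-\ep u_{xx}\bigr]\,\d t+\sum_k\sigma_k(x)u_x\circ\d W_k,\\
P-P_{xx}&=u^2+\tfrac12u_x^2,
\end{aligned}
\end{equation}
for $t>0$ and $x\in\T=\mathbb R/\mathbb Z$. Here $\ep>0$, the sum is finite,
and the $W_k$ are independent Brownian motions. Without noise and viscosity,
\eqref{eq:sch} is the shallow water model of \cite{CH}. With viscosity alone,
the $H^1$ norm of the solution does not increase.

The noise stands for the unresolved, small-scale part of the transporting
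velocity \cite{CrH,Holm}. Holden, Karlsen, and Pang \cite{HKP} proved that
\eqref{eq:sch}, with one noise function $\sigma\in W^{2,\infty}(\T)$, is
globally well posed, with energy bounds that are uniform in $\ep$. Together
with Galimberti, they then constructed dissipative solutions of the inviscid
equation by letting $\ep\to0$ \cite{GHKP}. Related well-posedness results
can be found in \cite{ABD,APT,CLYZ}. The bounds of \cite{GHKP,HKP} depend on
derivatives of $\sigma$. They degenerate when the noise is concentrated on
small scales, which is the situation it is meant to describe.

As pointed out in \cite{HKP}, the second-order It\^o correction in
\eqref{eq:sch} has no regularising effect at fixed $\sigma$. For
divergence-free noise in two or more dimensions, however, Galeati \cite{Gal}
showed that this correction becomes a true viscosity in the small-scale
limit. This principle underlies a series of results in which transport noise
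delays or prevents blow-up \cite{Ag2,FGL,FL}; see \cite{FGL2} for rates of
convergence. In those works the limit equation has more dissipation than
the original one, and the same nonlinearity. We show that for the CH
equation the nonlinearity changes, and that small-scale noise can create
blow-up.

\subsection{Small-scale noise and the limit equation}

We use the one-dimensional version of the noise in \cite{FGL,Gal}. For
$k\ge1$ let $e_k=\sqrt2\cos(2\pi kx)$ and $e_{-k}=\sqrt2\sin(2\pi kx)$. A
\emph{noise of intensity $\nu>0$} is a family
\begin{equation}\label{eq:noise}
\sigma_k=\theta_ke_k\quad(k\ne0),\qquad\theta_{-k}=\theta_k\in\mathbb R,
\qquad\sum_k\theta_k^2=2\nu,
\end{equation}
in which finitely many $\theta_k$ are non-zero. Then $\sum\sigma_k^2=2\nu$
and $\sum\sigma_k\sigma_k'=0$, so the It\^o correction is $\nu u_{xx}$. Put
\[
\eta:=\max_k|\theta_k|.
\]
A \emph{small-scale sequence} is a sequence of noises of the same intensity
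along which $\eta\to0$. We denote the corresponding solutions by $u_n$. An
example is $\theta_k^2=\nu/n$ for $n<|k|\le2n$, with $\theta_k=0$ otherwise.

The limit will be the solution $\bu$ of
\begin{equation}\label{eq:lim}
\bu_t+\bu\bu_x+\bar P_x=D\bu_{xx},\qquad
\bar P-\bar P_{xx}=\bu^2+\frac\beta2\bu_x^2,
\end{equation}
where
\[
D:=\ep+\nu,\qquad\beta:=1+\frac\nu\ep .
\]
We write $T^*\in(0,\infty]$ for its maximal time of existence in $H^1(\T)$.

The factor $\beta$ has a simple origin. The stochastic equation dissipates
$u^2/2$ at the rate $\ep u_x^2$, and the limit does so at the rate
$D\bu_x^2$. If $u_n\to\bu$ strongly, the two rates must agree in the limit.
Thus $\pd_xu_n$ cannot converge strongly. This mechanism is familiar from
the study of anomalous dissipation \cite{Ag1}. In the CH equation the
defect acts back on the large scales through the pressure.

\subsection{Main results}

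Initial data are deterministic, and are the same for \eqref{eq:sch} and
\eqref{eq:lim}.

\begin{thm}[Scaling limit]\label{thm:limit}
Let $\ep,\nu>0$, $u_0\in H^1(\T)$, and $0<T<T^*$. There is a constant
$C=C(\ep,\nu,u_0,T)$ such that, for every noise of intensity $\nu$,
\begin{equation}\label{eq:rate}
\prob\Bigl(\sup_{t\le T}\norm{u(t)-\bu(t)}_{L^2(\T)}\ge r\Bigr)
\le\frac{C\eta^2}{r^4},\qquad0<r\le1.
\end{equation}
Along every small-scale sequence, and for every
$\varphi\in C^\infty([0,T]\times\T)$,
\begin{equation}\label{eq:defect}
\int_0^T\!\!\int_\T\varphi\,(\pd_xu_n)^2\,\d x\,\d t\longrightarrow
\beta\int_0^T\!\!\int_\T\varphi\,\bu_x^2\,\d x\,\d t
\quad\text{in probability}.
\end{equation}
\end{thm}

The usual eddy viscosity model is \eqref{eq:lim} with $\beta$ replaced by
$1$. Comparing time derivatives at $t=0$, we see that it gives the wrong
limit for every non-constant smooth datum. The next theorem shows how large
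the discrepancy can be.

\begin{thm}[Transition at $\nu=3\ep$]\label{thm:transition}
Let $\ep>0$.
\begin{itemize}
\item[(i)] For each $\rho>3$ there is a constant $C_\rho$, depending only
on $\rho$, with the following property. If $\nu=\rho\ep$ and
\[
u_0(x)=b\sin(2\pi jx),\qquad j\in\mathbb N,\quad j\ge C_\rho,\quad
b\ge C_\rho\,\ep j,
\]
then $T^*\le C_\rho/(jb)$, and along every small-scale sequence
\[
\sup_{t\le T^*}\norm{u_n(t)}_{L^2(\T)}\longrightarrow\infty
\quad\text{in probability}.
\]
\item[(ii)] If $\frac{21}{10}\ep\le\nu\le3\ep$, or if $\nu\le\ep$, then
$T^*=\infty$ for every $u_0\in H^1(\T)$.
\end{itemize}
\end{thm}

The growth in (i) needs both the noise and the nonlinearity. The noise alone
preserves $\norm{u}_{L^\infty}$, and the deterministic dynamics alone does
not increase $\norm{u}_{H^1}$.

Blow-up is delayed in \cite{FGL,FL} by taking the intensity large. Here a
large intensity has the opposite effect, on an open set of data with no
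symmetry.

\begin{thm}[Strong noise]\label{thm:strong}
Let $\ep>0$, and let $u_0\in C^\infty(\T)$ satisfy
\[
\int_\T(u_0')^3\,\d x>3\ep\norm{u_0'}_{H^1(\T)}^2 .
\]
For all $T,\Lambda>0$ there is $\nu_0$ such that, along every small-scale
sequence of intensity $\nu\ge\nu_0$,
\[
\prob\Bigl(\sup_{t\le T}\norm{u_n(t)}_{L^2(\T)}>\Lambda\Bigr)
\longrightarrow1 .
\]
\end{thm}

On the other hand, the threshold in Theorem \ref{thm:transition} involves
only the ratio $\nu/\ep$. The noise may therefore be very weak, with the
following consequence for the inviscid limit studied in \cite{GHKP,HKP}.

\begin{cor}[Vanishing noise and viscosity]\label{cor:inviscid}
Let $\rho>3$, let $j\ge C_\rho$ be an integer, and let $b>0$ be arbitrary.
Put $u_0=b\sin(2\pi jx)$ and $T=C_\rho/(jb)$. There are noises
$\{\sigma_k^\ep\}$ with $\sum_k(\sigma_k^\ep)^2=2\rho\ep$ for which the
solutions $u_\ep$ of \eqref{eq:sch} satisfy
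\[
\sup_{t\le T}\norm{u_\ep(t)}_{L^2(\T)}\longrightarrow\infty
\quad\text{in probability, as }\ep\downarrow0 .
\]
\end{cor}

\begin{rem}
We do not know whether \eqref{eq:lim} is globally well posed throughout
$\ep<\nu<\frac{21}{10}\ep$. Theorem \ref{thm:limit} applies there up to
$T^*$. We treat only the gradient noise in \eqref{eq:sch}. The full
Euler--Poincar\'e noise of \cite{CrH} has further terms, containing
derivatives of $\sigma_k$, which are not covered by our argument.
\end{rem}

The short-wave limit of \eqref{eq:lim} is the generalised Proudman--Johnson
equation $f_{txx}+ff_{xxx}-af_xf_{xx}=Df_{xxxx}$ of Okamoto and Zhu
\cite{OZ}, with $a=\nu/\ep-2$. Chen and Okamoto \cite{CO} proved global
existence for that equation when $-3\le a\le1$. Sarria and Saxton
\cite{SS1,SS2} analysed inviscid blow-up, and identified the role of the
curvature of $f_x$ at its maximum. Guo and Jiu \cite{GJ}, in a study centred
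on $a$ close to $1$, obtained blow-up with viscosity for $a>1$. These works
explain the number $3$, but they do not imply either part of Theorem
\ref{thm:transition}. The additional terms in \eqref{eq:lim} are quadratic,
like the leading ones, and do not become negligible at large amplitude.

\subsection{Organisation of paper}

Section \ref{sec:concepts} fixes the solution concepts and collects basic
facts about \eqref{eq:sch} and \eqref{eq:lim}.

Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}. The equation
for $w=u-\bu$ contains the defect $u_x^2-\beta\bu_x^2$, which is not small.
The same defect occurs in the equation for $w^2$, and a suitable combination
of $w$ and $w^2$ is free of it to leading order. This is a normal form in
the spirit of \cite{Sh}. We estimate it in $H^{-1}$, and control the
remainder by adding $\norm{w}_{L^2}^4$ to the energy.

In Section \ref{sec:blowup} we prove Theorem \ref{thm:transition}(i) and
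Corollary \ref{cor:inviscid}. A negative moment of $\max\bu_x-\bu_x$ forces
growth, provided that the maximum of $\bu_x$ does not flatten. We exclude
flattening by showing that $(\max\bu_x-\bu_x)^{1/2}$ stays almost concave.
Controlling a blow-up profile through a maximum principle for an auxiliary
function is an idea of Friedman and McLeod \cite{FM}.

Section \ref{sec:global} gives Theorem \ref{thm:transition}(ii), by adapting
the derivative estimates of \cite{CO}. Theorem \ref{thm:strong} is proved in
Section \ref{sec:strong} with Levine's concavity method \cite{Lev}. Appendix
\ref{sec:app} states the existence theorem that we quote.

\section{Solution concepts}\label{sec:concepts}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of
$L^2(\T)$, and $\norm{f}_{H^1}^2=\norm f^2+\norm{f_x}^2$. The Green's
function of $1-\pd_x^2$ is
\[
K(x)=\frac{\cosh(x-\frac12)}{2\sinh\frac12},\quad0\le x\le1,
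\qquad\text{so that}\quad K\ge\tfrac{19}{20},\quad|K'|\le\tfrac12 .
\]
The operator $\Gamma f:=\pd_xK*f$ is skew-adjoint, maps $H^s$ to $H^{s+1}$,
and satisfies
\begin{equation}\label{eq:Gamma}
\norm{\Gamma f}_{L^\infty}\le\tfrac12\norm f_{L^1}.
\end{equation}

\begin{defin}[Strong $H^1$ solution]
Fix a stochastic basis carrying the $W_k$, and a noise of intensity $\nu$. A
solution of \eqref{eq:sch} is an adapted process $u$, with paths in
$C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2)$, such that $u(0)=u_0$
and, in $L^2(\T)$,
\begin{equation}\label{eq:ito}
\d u=\bigl[Du_{xx}-N(u)\bigr]\d t-\sum_k\sigma_ku_x\,\d W_k,\qquad
N(u):=uu_x+\Gamma\bigl(u^2+\tfrac12u_x^2\bigr).
\end{equation}
\end{defin}

Every term in \eqref{eq:ito} takes values in $L^2(\T)$, and $u$ is
continuous in $(t,x)$. It\^o's formula may thus be applied to $C^2$
functions of $u$. To justify this, one mollifies in $x$, uses the
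finite-dimensional formula, and removes the mollifier; no commutators arise.

The first assertion below is the counterpart of \cite[Theorem 1.1]{HKP} for
the noise \eqref{eq:noise}.

\begin{lem}[Well-posedness and maximum principle]\label{lem:wp}
For every $u_0\in H^1(\T)$ there is a unique solution of \eqref{eq:sch}.
Almost surely,
\begin{equation}\label{eq:max}
\norm{u(t)}_{L^\infty}\le\norm{u_0}_{L^\infty}
+\frac12\int_0^t\norm{u}_{H^1}^2\,\d s,\qquad t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
The map $N\colon H^1\to L^2$ is Lipschitz on bounded sets. Integration by
parts gives $(N(f),f-f_{xx})=0$ for $f\in H^2$. Since
$C_\sigma:=\sum(\sigma_k')^2$ is constant,
\[
2D(f_{xx},f-f_{xx})+\sum_k\norm{\sigma_kf_x}_{H^1}^2
=-2\ep\norm{f_x}_{H^1}^2+C_\sigma\norm{f_x}^2 .
\]
Replace $N(u)$ by $N(\pi_mu)$, where $\pi_m$ is the radial projection onto
the ball of radius $m$ in $H^1$. Theorem \ref{thm:var} applies on the triple
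$H^2\subset H^1\subset L^2$, and yields a unique solution $u^m$. As $\pi_mf$
is a multiple of $f$, the nonlinearity still drops out of the energy
balance. Hence $e^{-C_\sigma t}\norm{u^m}_{H^1}^2$ is a non-negative
supermartingale, and
\[
\prob\Bigl(\sup_{t\le T}\norm{u^m}_{H^1}\ge m\Bigr)
\le e^{C_\sigma T}\norm{u_0}_{H^1}^2\,m^{-2}.
\]
Existence and uniqueness follow by letting $m\to\infty$.

Let $y(t)$ be the right-hand side of \eqref{eq:max}, so that $|P_x|\le y'$ by
\eqref{eq:Gamma}. With $S(r)=r_+^3$, the drift of $\int S(u-y)\,\d x$ is
\[
-\ep\int S''(u-y)u_x^2\,\d x-\int S'(u-y)(P_x+y')\,\d x\le0 .
\]
A non-negative local supermartingale that starts at zero vanishes
identically. Thus $u\le y$, and likewise $-u\le y$.
\end{proof}

It is convenient to embed \eqref{eq:lim} in the family
\begin{equation}\label{eq:family}
U_t+\vartheta\bigl(UU_x+\Gamma(U^2)\bigr)+\frac\beta2\Gamma(U_x^2)=DU_{xx}.
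\end{equation}
In the next lemma, $0\le\vartheta\le1\le\beta$ and $D>0$ are arbitrary.

\begin{lem}[The limit equation]\label{lem:lim}
For $u_0\in H^1(\T)$, equation \eqref{eq:family} has a unique maximal
solution $U\in C([0,T^*);H^1)\cap L^2_{\rm loc}([0,T^*);H^2)$. It is smooth
for $t>0$, and for $t\ge0$ if $u_0$ is smooth. For $T<T^*$, the solutions
with nearby values of $\vartheta$ exist on $[0,T]$ and depend continuously
on $\vartheta$ in $C([0,T];H^1)$. If $T^*<\infty$, then
\[
\limsup_{t\uparrow T^*}\norm{U(t)}=\infty
\qquad\text{and}\qquad
\limsup_{t\uparrow T^*}\max_xU_x(t,x)=\infty .
\]
\end{lem}

\begin{proof}
The nonlinearity is a continuous quadratic map from $H^m$ to $H^{m-1}$ for
every integer $m\ge1$. The heat semigroup maps $H^{m-1}$ to $H^m$ with norm
$O(1+t^{-1/2})$. The contraction principle and parabolic regularity give all
but the last assertion, and show that $\norm{U}_{H^1}$ is unbounded if
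$T^*<\infty$. Testing against $U-U_{xx}$, we find
\begin{equation}\label{eq:energy}
\frac{\d}{\d t}\norm U_{H^1}^2+2D\norm{U_x}_{H^1}^2
=(\beta-\vartheta)\int U_x^3\,\d x .
\end{equation}
The integral is at most $\norm{U_x}^2\max U_x$. By the embedding
$H^{1/6}\subset L^3$ and interpolation, it is also at most
$C\norm U^{5/4}\norm U_{H^2}^{7/4}$. A bound on either $\max U_x$ or
$\norm U$ near $T^*$ therefore gives a bound on $\norm U_{H^1}$.
\end{proof}

\section{The scaling limit and proof of Theorem \ref{thm:limit}}
\label{sec:limit}

In this section, constants may depend on $\ep$, $\nu$, $u_0$, and $T$, but
not otherwise on the noise. Recall that
$\bu\in C([0,T];H^1)\cap L^2([0,T];H^2)$. We set
$\norm f_{-1}^2:=(f,K*f)$.

The smallness of $\eta$ enters through two inequalities:
\begin{equation}\label{eq:bessel}
\sum_k(\sigma_k,f)^2\le\eta^2\norm f^2,\qquad
\sum_k\norm{\sigma_kf}_{-1}^2\le C\eta^2\norm f^2 .
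\end{equation}
The first is Bessel's inequality. For the second, put $e_0=1$, write
\[
\norm{\sigma_kf}_{-1}^2=\sum_{l\in\mathbb Z}
\frac{(\sigma_k,fe_l)^2}{1+4\pi^2l^2},
\]
and apply the first to each $fe_l$.

\subsection{The normal form}

Define
\[
w:=u-\bu,\qquad\mu:=u_x^2-\beta\bu_x^2,\qquad
\cR:=\bigl(\tfrac12\pd_x+\Gamma\bigr)\bigl((u+\bu)w\bigr).
\]
Subtracting \eqref{eq:lim} from \eqref{eq:ito} gives
\begin{equation}\label{eq:w}
\d w=\bigl[Dw_{xx}-\cR-\tfrac12\Gamma\mu\bigr]\d t
-\sum_k\sigma_ku_x\,\d W_k .
\end{equation}
Because $w_x^2=u_x^2-2\bu_xw_x-\bu_x^2$ and $D=\beta\ep$, we have
\[
\nu u_x^2-Dw_x^2=-\ep\mu+2D\bu_xw_x .
\]
It\^o's formula therefore yields
\begin{equation}\label{eq:w2}
\begin{aligned}
\d(w^2)&=\bigl[D(w^2)_{xx}-2\ep\mu+4D\bu_xw_x-w(2\cR+\Gamma\mu)\bigr]\d t\\
&\quad-2\sum_k\sigma_kwu_x\,\d W_k .
\end{aligned}
\end{equation}
Now put
\[
v:=w-\frac1{4\ep}\Gamma(w^2).
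\]
The terms in which $\mu$ is not multiplied by $w$ cancel, leaving
\begin{equation}\label{eq:v}
\begin{aligned}
\d v&=\Bigl[Dv_{xx}-\cR-\beta\Gamma(\bu_xw_x)
+\frac1{4\ep}\Gamma\bigl(w(2\cR+\Gamma\mu)\bigr)\Bigr]\d t\\
&\quad-\sum_k\Bigl[\sigma_ku_x-\frac1{2\ep}\Gamma(\sigma_kwu_x)\Bigr]\d W_k .
\end{aligned}
\end{equation}

\subsection{Estimates up to a stopping time}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
It suffices to consider $r\le r_0:=\min\{1,\ep\}$. Let $X:=\norm w^2$ and
$Y:=\norm v_{-1}$.

\medskip
\emph{1. Energy estimate.}
Suppose $\norm w\le r_0$. Since
$(w,\cR)=-(w_x,\bu w)+(w,\Gamma((u+\bu)w))$, we obtain from
\eqref{eq:Gamma} that
\[
|(\bu_x,w_x)|+|(w,\cR)|\le C(1+\norm{u_x}),\qquad
|(w,\Gamma\mu)|\le\tfrac\ep2\norm{u_x}^2+C .
\]
Integrate \eqref{eq:w2} over $\T$ and use Young's inequality. As long as
$\norm w\le r_0$,
\begin{equation}\label{eq:X}
\d X+\ep\norm{u_x}^2\d t\le C_0\,\d t+\d M_1,\qquad
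\d M_1=-2\sum_k(\sigma_k,wu_x)\,\d W_k,
\end{equation}
for some $C_0>0$. Set $L:=(C_0T+1)/\ep$ and
\[
\tau:=T\wedge\inf\Bigl\{t:\ \norm{w(t)}\ge r\ \text{ or }
\int_0^t\norm{u_x}^2\d s\ge L\Bigr\}.
\]
From now on $t\le\tau$. By \eqref{eq:max},
\begin{equation}\label{eq:sup}
\norm u_{L^\infty}+\norm w_{L^\infty}\le C .
\end{equation}
Thus \eqref{eq:bessel} gives
$\d\langle M_1\rangle\le C\eta^2\norm{u_x}^2\d t$, whence
$\Ex M_1(\tau)^2\le C\eta^2$. If $\int_0^\tau\norm{u_x}^2\d t=L$, then
$M_1(\tau)\ge1$ by \eqref{eq:X}. Consequently,
\begin{equation}\label{eq:exit1}
\prob\Bigl(\int_0^\tau\norm{u_x}^2\d t=L\Bigr)\le C\eta^2 .
\end{equation}
It\^o's formula and \eqref{eq:X} also give
\begin{equation}\label{eq:X2}
\d(X^2)+2\ep X\norm{u_x}^2\d t
\le\bigl[2C_0X+C\eta^2\norm{u_x}^2\bigr]\d t+2X\,\d M_1 .
\end{equation}

\medskip
\emph{2. Estimate of the normal form.}
Let $z:=K*v$, so that $\norm z_{H^1}=Y$. By \eqref{eq:Gamma},
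$\norm{v-w}\le X/(8\ep)\le\norm w/8$. Hence
\[
2D(z,v_{xx})=2D\bigl(Y^2-\norm v^2\bigr)\le2DY^2-\tfrac32DX .
\]
By \eqref{eq:sup}, $\norm{2\cR+\Gamma\mu}\le C(1+\norm{u_x}^2)$. The other
drift terms in \eqref{eq:v} thus obey
\begin{align*}
|(z,\cR)|&\le CY\norm{(u+\bu)w}\le CY\norm w,\\
|(z,\Gamma(\bu_xw_x))|&=|(\pd_x(\bu_x\Gamma z),w)|
\le C\norm\bu_{H^2}Y\norm w,\\
|(\Gamma z,w(2\cR+\Gamma\mu))|&\le C(1+\norm{u_x}^2)Y\norm w .
\end{align*}
The It\^o correction to $Y^2$ is at most $C\eta^2\norm{u_x}^2$, by
\eqref{eq:bessel} and \eqref{eq:sup}. Put
\[
a_0:=\frac D{2C_0},\qquad\ell:=1+\norm\bu_{H^2}^2+\norm{u_x}^2 .
\]
Young's inequality now shows that, for a local martingale $M_2$,
\begin{equation}\label{eq:Y}
\d(Y^2)+DX\,\d t\le\bigl[C\ell Y^2+2a_0\ep X\norm{u_x}^2
+C\eta^2\norm{u_x}^2\bigr]\d t+\d M_2 .
\end{equation}

\medskip
\emph{3. Proof of \eqref{eq:rate}.}
Add $a_0$ times \eqref{eq:X2} to \eqref{eq:Y}. The terms proportional to $X$
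and to $X\norm{u_x}^2$ cancel. Hence $\Phi:=Y^2+a_0X^2$ satisfies
\[
\d\Phi\le\bigl[C\ell\Phi+C\eta^2\norm{u_x}^2\bigr]\d t+\d M_3,
\qquad\Phi(0)=0,
\]
with a local martingale $M_3$. The integral $\int_0^\tau\ell\,\d t$ is
bounded by a deterministic constant. We multiply by
$\exp(-C\int_0^t\ell\,\d s)$, localise $M_3$, and apply Fatou's lemma, to get
$\Ex\Phi(\tau)\le C\eta^2$. Therefore
\[
\prob\bigl(\norm{w(\tau)}=r\bigr)\le C\eta^2r^{-4}.
\]
Together with \eqref{eq:exit1}, this proves \eqref{eq:rate}. It also shows
that $\prob(\tau<T)\le C\eta^2r^{-4}$.

\medskip
\emph{4. Proof of \eqref{eq:defect}.}
Testing \eqref{eq:w2} against $\varphi$ gives
\begin{align*}
2\ep\int_0^\tau(\varphi,\mu)\,\d t
&=M_4(\tau)-(\varphi,w^2)(\tau)
+\int_0^\tau(\varphi_t+D\varphi_{xx},w^2)\,\d t\\
&\quad-\int_0^\tau
\bigl(4D\pd_x(\varphi\bu_x)+\varphi(2\cR+\Gamma\mu),w\bigr)\,\d t,
\end{align*}
where $\Ex M_4(\tau)^2\le C_\varphi\eta^2$, as for $M_1$. The other terms on
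the right are bounded by $C_\varphi r$. We let $\eta\to0$ and then $r\to0$.
\end{proof}

\section{Blow-up and proof of Theorem \ref{thm:transition}(i)}
\label{sec:blowup}

\subsection{Rescaling}

Put
\[
\lambda:=\frac\beta2-1=\frac{\nu-\ep}{2\ep},
\]
so that $\nu>3\ep$ means $\lambda>1$. For $u_0=b\sin(2\pi jx)$ we define
\[
U(t,x):=2j\,\bu\Bigl(t,\frac x{2j}\Bigr),\quad
\delta:=\frac1{4j^2},\quad\chi:=4j^2D,\quad M_0:=2\pi jb .
\]
Let $q:=U_x$ and $\cL:=\pd_t+U\pd_x-\chi\pd_x^2$. From now on $P$ denotes
$\bar P(t,x/(2j))$. Differentiating \eqref{eq:lim}, we obtain
\begin{equation}\label{eq:q}
\cL q=\lambda q^2+F,\qquad F:=\delta U^2-P,\qquad
P-\delta^{-1}P_{xx}=\delta U^2+(\lambda+1)q^2,
\end{equation}
with $q(0,x)=M_0\cos\pi x$. It follows that
\begin{equation}\label{eq:Fxx}
F_{xx}=\delta\bigl[(\lambda+3)q^2+2Uq_x+F\bigr].
\end{equation}
By uniqueness, $U$ stays odd and $2$-periodic. Hence $q$ and $F$ are even
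about both $x=0$ and $x=1$, and we work on $[0,1]$. In this section
$\lambda>1$ is fixed, and constants depend only on $\lambda$.

\begin{prop}[Finite lifespan]\label{prop:blowup}
If $\delta$ and $\chi/M_0$ are small enough, depending only on $\lambda$,
then $T^*\le C/M_0$.
\end{prop}

We describe the solution through
\begin{gather*}
M:=q(t,0),\qquad g:=M-q,\qquad E:=F(t,0)-F,\\
c:=g_{xx}(t,0),\qquad R:=g(t,1),\qquad G:=\max_xg .
\end{gather*}
Since $q$ has mean zero, $M=\int_0^1g\,\d x$. By \eqref{eq:q},
$M'=\lambda M^2+F(t,0)-\chi c$, and so
\begin{equation}\label{eq:g}
\cL g=\lambda(2M-g)g+E-\chi c .
\end{equation}

Call $g(t,\cdot)$ \emph{non-degenerate} if $c>0$ and $g>0$ on $(0,1]$. In
this case $h:=\sqrt g$ has a smooth odd extension across $x=0$, and we set
\[
p:=\frac{h_x}h,\qquad Z:=\frac{h_{xx}}h .
\]
The function $Z$ is smooth on $[0,1]$, and even about both endpoints.

\subsection{Almost concave profiles}

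Fix $\kappa_1:=\min\{\frac1{20},\frac1{3(\lambda+1)}\}$. The next three
lemmas concern one time $t$, at which we assume that
\begin{equation}\label{eq:hyp}
g\text{ is non-degenerate and }Z\le\kappa\text{ on }[0,1],
\text{ where }0<\kappa\le\kappa_1 .
\end{equation}
In all three, $\delta$ is small depending only on $\lambda$.

\begin{lem}[Shape and error bounds]\label{lem:shape}
Assume \eqref{eq:hyp}. For $0<y\le x\le1$,
\begin{gather}
-\kappa\le p(x)\le x^{-1}+\kappa x,\qquad g(y)\le e^{2\kappa}g(x),
\label{eq:p}\\
\tfrac12Gx^2\le g(x)\le cx^2,\qquad M\le G\le\min\{4M,e^{2\kappa}R\}.
\label{eq:shape}
\end{gather}
Moreover, $F_{xx}(t,0)\ge0$, and on $(0,1]$,
\begin{equation}\label{eq:E}
|E|\le C\delta Mg,\qquad E_{xx}-2pE_x+2p^2E\le C\delta Mg .
\end{equation}
\end{lem}

\begin{proof}
\emph{1. Shape.}
We have $p_x=Z-p^2\le\kappa$ and $p(1)=0$. Hence $p\ge-\kappa$, and
$h(y)\le e^\kappa h(x)$ for $y\le x$. Integrating
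$(xh_x-h)_x=xZh\le\kappa xh$ gives $xh_x-h\le\kappa x^2h$. This proves
\eqref{eq:p}. It also shows that $e^{-\kappa x^2}g/x^2$ is non-increasing,
so that
\[
e^{-\kappa}Rx^2\le g\le\tfrac12e^\kappa cx^2 .
\]
Since $G\le e^{2\kappa}R$, $M=\int_0^1g$, and $\kappa\le\frac1{20}$, we
obtain \eqref{eq:shape}.

\medskip
\emph{2. A variance bound.}
By \eqref{eq:p}, $(xg)_x\le(3+2\kappa)g$ and
$\int_x^1g\ge e^{-2\kappa}(1-x)g(x)$. Thus
\begin{align*}
M^2&=2\int_0^1g(x)\int_0^xg(y)\,\d y\,\d x
\ge\frac2{3+2\kappa}\int_0^1xg^2\,\d x,\\
M^2&=2\int_0^1g(x)\int_x^1g(y)\,\d y\,\d x
\ge2e^{-2\kappa}\int_0^1(1-x)g^2\,\d x .
\end{align*}
Together these give $\int_0^1g^2\le(2+3\kappa)M^2$, that is,
\begin{equation}\label{eq:var}
\int_0^1q^2\,\d x\le(1+3\kappa)M^2 .
\end{equation}

\medskip
\emph{3. The error $E$.}
By \eqref{eq:shape}, $-3M\le q\le M$ and $|U|\le3Mx$. The maximum principle
for the last equation in \eqref{eq:q} gives $0\le P\le CM^2$. Hence
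$|P_{xx}|\le C\delta M^2$, and
\[
|P(x)-P(0)|+|E(x)|\le C\delta M^2x^2\le C\delta Mg(x).
\]
Since $\int_0^1P=\int_0^1(\delta U^2+(\lambda+1)q^2)$, it follows from
\eqref{eq:var} and the choice of $\kappa_1$ that
$P(0)\le(\lambda+2+C\delta)M^2$. Therefore
\[
F_{xx}(0)=\delta\bigl[(\lambda+3)M^2-P(0)\bigr]\ge0 .
\]

Write $E=-\frac12F_{xx}(0)x^2+\tilde E$. The quadratic part contributes
$-F_{xx}(0)(1-xp)^2\le0$ to $E_{xx}-2pE_x+2p^2E$. For the remainder, we use
\eqref{eq:Fxx}, $g_x=2pg$, and $|p|\le2/x$:
\[
|\tilde E_{xx}|\le\delta\bigl[(\lambda+3)|q^2-M^2|+2|Ug_x|+|E|\bigr]
\le C\delta Mg .
\]
As $\tilde E(0)=\tilde E_x(0)=0$, integration and \eqref{eq:p} give
$|\tilde E_x|\le C\delta Mxg$ and $|\tilde E|\le C\delta Mx^2g$. The second
bound in \eqref{eq:E} follows.
\end{proof}

\begin{lem}[Concavity maximum principle]\label{lem:Z}
Assume \eqref{eq:hyp}, and let $Z(t,x_*)=\kappa$ for some $x_*\in[0,1]$.
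Then, at $(t,x_*)$,
\[
Z_t\le-(\lambda g+2q)\kappa+C\delta M+\frac{4\kappa\chi c}M .
\]
\end{lem}

\begin{proof}
\emph{1. The equation for $Z$.}
By \eqref{eq:g},
\[
\cL h=\lambda Mh-\frac\lambda2h^3+\frac E{2h}+\chi\frac{h_x^2-c/2}h .
\]
Let $\mathcal Tf:=f_{xx}-Zf$. We have
$\cL h_{xx}=(\cL h)_{xx}-2qh_{xx}-q_xh_x$ and $q_x=-2hh_x$. On the other
hand, $\cL(Zh)=h\cL Z+Z\cL h-2\chi h_xZ_x$. Equating the two expressions
gives
\[
h\,\cL Z=\mathcal T(\cL h)-2qZh+2hh_x^2+2\chi h_xZ_x .
\]
Direct calculation shows that $\mathcal Th=0$,
$\mathcal T(h^3)=6hh_x^2+2Zh^3$, and
\[
h\,\mathcal T(f/h)=f_{xx}-2pf_x+2(p^2-Z)f .
\]
For $f=h_x^2-c/2$, the last expression equals $2pgZ_x+2(Z-p^2)\zeta$, where
\[
\zeta:=Zg-h_x^2+\frac c2,\qquad\zeta(0)=0,\qquad\zeta_x=gZ_x .
\]
Thus, for $0<x\le1$,
\begin{equation}\label{eq:Z}
\begin{aligned}
Z_t+UZ_x&=\chi V-(\lambda g+2q)Z-(3\lambda-2)h_x^2\\
&\quad+\frac{E_{xx}-2pE_x+2p^2E-2ZE}{2g},
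\end{aligned}
\end{equation}
with
\[
V:=Z_{xx}+4pZ_x+2(Z-p^2)\frac\zeta g .
\]
By \eqref{eq:E}, the last term in \eqref{eq:Z} is at most
$C\delta M(1+|Z|)$. At $x_*$ we have $Z_x=0$ and $Z_{xx}\le0$; by evenness,
this is true at the endpoints too. It remains to prove that
$V(x_*)\le4\kappa c/M$, where $V(0)$ means the limit as $x\downarrow0$.

\medskip
\emph{2. The viscous term.}
Suppose first that $x_*=0$. As $x\downarrow0$, we have $xp\to1$,
$Z_x/x\to Z_{xx}(0)$, and $\zeta/(x^2g)\to Z_{xx}(0)/4$. Hence
$V\to\frac92Z_{xx}(0)\le0$.

Now let $x_*>0$. Since $p_x\le\kappa-p^2$, if $p\le\sqrt\kappa$ at some
point, then $p\le\sqrt\kappa$ to the right of that point.

If $p(x_*)>\sqrt\kappa$, it follows that $g$ is increasing on $(0,x_*)$.
Integration by parts gives
\[
\zeta(x_*)=\int_0^{x_*}(\kappa-Z)g_x\,\d x\ge0,
\]
and so $V(x_*)\le0$.

If $p(x_*)\le\sqrt\kappa$, then $g\le e^{2\sqrt\kappa}g(x_*)$ on $[x_*,1]$.
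The same bound holds on $[0,x_*]$ by \eqref{eq:p}. Hence
$g(x_*)\ge G/2\ge M/2$. At $x_*$ we also have $0\le Z-p^2\le\kappa$ and
$\zeta\le\kappa g+c/2\le c$. Therefore $V(x_*)\le4\kappa c/M$.
\end{proof}

\subsection{A negative moment}

Because $\lambda>1$, we can fix $\alpha$ and then $s$ so that
\begin{equation}\label{eq:exponents}
\max\{2,\lambda\}<\frac1\alpha<\lambda+1,\qquad
\lambda-1<s<2\lambda-\frac1\alpha .
\end{equation}
This is where the threshold $\nu=3\ep$ enters. For a positive $C^1$ function
$\gamma(t)$, define
\begin{equation}\label{eq:A}
A:=\Bigl(\int_0^1(g+\gamma)^{-\alpha}\,\d x\Bigr)^{-1/\alpha},\qquad
a_1:=\tfrac12(1-2\alpha)^{1/\alpha}.
\end{equation}

\begin{lem}[Growth of $A$]\label{lem:A}
Assume \eqref{eq:hyp}. Then $a_1G\le A\le M+\gamma$. There is
$\omega\in(0,\frac14)$, depending only on $\lambda$, such that
\[
A'\ge sMA\qquad\text{if}\quad\gamma\le2\omega M\ \text{ and }\
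\gamma'\ge\chi c .
\]
\end{lem}

\begin{proof}
The upper bound on $A$ is Jensen's inequality. The lower bound follows from
$g\ge Gx^2/2$.

Let $H:=(g+\gamma)^{-\alpha}$. By convexity, \eqref{eq:g}, and
$\gamma'\ge\chi c$,
\[
\cL H\le-\alpha H\,\frac{\lambda(2M-g)g+E}{g+\gamma}.
\]
We insert $q=M-g$ and use \eqref{eq:E} and $\alpha\lambda<1$:
\[
\cL H+qH\le H\Bigl[(1-2\alpha\lambda+C\delta)M-(1-\alpha\lambda)g
+\frac{2M\gamma}{g+\gamma}\Bigr].
\]
The middle term is non-positive. For the last one, \eqref{eq:shape} gives
\[
\int_0^1\frac{\gamma H}{g+\gamma}\,\d x
\le\gamma\int_0^\infty\Bigl(\frac{Mx^2}2+\gamma\Bigr)^{-\alpha-1}\d x
=C\Bigl(\frac\gamma M\Bigr)^{\frac12-\alpha}M^{-\alpha}
\le C\omega^{\frac12-\alpha}\int_0^1H\,\d x,
\]
where the final step uses $A\le2M$. Since $U$ and $H_x$ vanish at the
endpoints, $\frac{\d}{\d t}\int_0^1H=\int_0^1(\cL H+qH)$. We conclude that
\[
\frac{A'}A\ge\Bigl(2\lambda-\frac1\alpha-C\delta
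-C\omega^{\frac12-\alpha}\Bigr)M .
\]
By \eqref{eq:exponents}, this is at least $sM$ for small $\omega$ and
$\delta$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
Define
\[
B(t):=a_1M_0\exp\Bigl(s\int_0^tM\,\d t'\Bigr),\qquad
\gamma:=\omega B,\qquad\kappa(t):=\kappa_0\frac{A(t)}{R(t)},
\]
with $A$ as in \eqref{eq:A}. The constant $\kappa_0\in(0,\kappa_1/4]$ will be
chosen first, and $\delta$ and $\chi/M_0$ afterwards. We claim that, on
$[0,T^*)$,
\begin{equation}\label{eq:boot}
g\text{ is non-degenerate},\qquad B<2M,\qquad M<2R,\qquad Z<\kappa .
\end{equation}
This holds at $t=0$, where $g=M_0(1-\cos\pi x)$ and $Z=-\pi^2/4$. Suppose
that it first fails at a time $t_1\in(0,T^*)$.

\medskip
\emph{1. Non-degeneracy.}
For $t<t_1$, Jensen's inequality gives $A\le M+\gamma\le2M\le4R$. Hence
$\kappa\le4\kappa_0$, and \eqref{eq:hyp} holds. Also
$M\ge B/2\ge a_1M_0/2$, so \eqref{eq:shape} gives $g\ge a_1M_0x^2/4$. By
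continuity, $g$ is non-degenerate at $t_1$. The three inequalities in
\eqref{eq:boot} thus hold on $[0,t_1]$ in their non-strict form, and so
\eqref{eq:hyp} holds there. By Lemmas \ref{lem:shape} and \ref{lem:A},
\[
M\le e^{2\kappa}R<2R,\qquad a_1\kappa_0\le\kappa\le4\kappa_0
\qquad\text{on }[0,t_1].
\]

\medskip
\emph{2. The curvature.}
Differentiate \eqref{eq:g} twice at $x=0$. Since $g_{xxxx}(t,0)=4cZ(t,0)$,
\[
c'=(2\lambda-2)Mc-F_{xx}(t,0)+4\chi Z(t,0)c
\le\bigl[(2\lambda-2)M+4\chi\bigr]c .
\]
Recall that $s>\lambda-1$ and $M\ge a_1M_0/2$. For small $\chi/M_0$ we
therefore have $c'\le2sMc$. As $c(0)=\pi^2M_0$, this yields
\begin{equation}\label{eq:c}
\chi c\le C\frac\chi{M_0}B^2\le C\frac\chi{M_0}MB\le C\frac\chi{M_0}M^2 .
\end{equation}

\medskip
\emph{3. The amplitude.}
By \eqref{eq:c}, $\gamma'=\omega sMB\ge\chi c$ if $\chi/M_0$ is small.
Lemma \ref{lem:A} gives $A'\ge sMA$ and $A(0)\ge B(0)$. Hence $A\ge B$, and
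\[
M\ge A-\gamma\ge(1-\omega)B>\tfrac12B\qquad\text{on }[0,t_1].
\]

\medskip
\emph{4. Concavity.}
The only remaining possibility is that $Z(t_1,x_*)=\kappa(t_1)$ for some
$x_*$. Then $Z_t\ge\kappa'$ at this point.

At $x=1$ we have $g_{xx}=2ZR\le2\kappa R\le c$. Thus \eqref{eq:g} and
\eqref{eq:E} give $R'/R\le\lambda(2M-R)+C\delta M$. Since
$R\ge G-C\kappa M$ by \eqref{eq:shape}, we find
\[
\frac{\kappa'}\kappa+\lambda g+2q
\ge(s+2-2\lambda)M+\lambda G+(\lambda-2)g-C(\kappa_0+\delta)M .
\]
If $\lambda\le2$, then
$\lambda G+(\lambda-2)g\ge(2\lambda-2)G\ge(2\lambda-2)M$. If $\lambda>2$,
then $\lambda G+(\lambda-2)g\ge\lambda M$, and $s+2-\lambda>1$. In both
cases, Lemma \ref{lem:Z} and \eqref{eq:c} show that, at $(t_1,x_*)$,
\[
\kappa'-Z_t\ge\kappa M\Bigl[\min\{s,1\}-C\kappa_0-C\delta
-C\frac\chi{M_0}-\frac{C\delta}{a_1\kappa_0}\Bigr].
\]
The bracket is positive if we take $\kappa_0$ small, and then $\delta$ and
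$\chi/M_0$ small. This contradiction proves \eqref{eq:boot}.

\medskip
Finally, \eqref{eq:boot} implies $B'=sMB\ge sB^2/2$ on $[0,T^*)$. As $B$ is
finite on that interval, $T^*\le2/(sa_1M_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transition}(i)]
We have $\delta=1/(4j^2)$ and $\chi/M_0=2(1+\rho)\ep j/(\pi b)$. For large
$C_\rho$, Proposition \ref{prop:blowup} gives $T^*\le C_\rho/(jb)$. Given
$\Lambda>0$, Lemma \ref{lem:lim} provides $T<T^*$ with
$\norm{\bu(T)}>\Lambda+1$. By Theorem \ref{thm:limit},
$\prob(\norm{u_n(T)}>\Lambda)\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inviscid}]
Theorem \ref{thm:transition}(i) applies whenever $\ep\le b/(C_\rho j)$. For
each such $\ep$, choose a noise of intensity $\rho\ep$ for which
$\sup_{t\le T}\norm{u_\ep(t)}>1/\ep$ with probability at least $1-\ep$.
\end{proof}

\section{Global existence and proof of Theorem \ref{thm:transition}(ii)}
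\label{sec:global}

We return to the original variables. Equations \eqref{eq:q} and
\eqref{eq:Fxx} hold for arbitrary data with $U=\bu$, $P=\bar P$, $\delta=1$,
and $\chi=D$. After a shift in time we may assume that $U$ is smooth. By
Lemma \ref{lem:lim}, it suffices to bound $q$ from above on bounded time
intervals.

The mean $\bar m$ of $U$ is conserved, and
\[
U(x)-\bar m=\int_0^1\bigl(y-\tfrac12\bigr)q(x+y)\,\d y .
\]
Thus $|U-\bar m|^2\le\norm q^2/12$. Using also $K\ge\frac{19}{20}$, we obtain
\begin{equation}\label{eq:poincare}
U^2\le\tfrac1{10}\norm q^2+6\bar m^2,\qquad
P\ge\tfrac{19}{20}(\lambda+1)\norm q^2 .
\end{equation}

\medskip
\emph{1. The case $\nu\le\ep$.}
Here $-\frac12\le\lambda\le0$. By \eqref{eq:poincare},
$\cL q\le F\le6\bar m^2$. The maximum principle shows that $\max q$ grows at
most linearly.

\medskip
\emph{2. The case $\frac{21}{10}\ep\le\nu\le3\ep$.}
Here $a:=2\lambda-1\in[\frac1{10},1]$. Differentiating \eqref{eq:q} twice
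gives
\[
\cL q_{xx}=(a-1)qq_{xx}+aq_x^2+F_{xx}.
\]
By \eqref{eq:Fxx}, the function $\Psi:=2q-q_{xx}$ then satisfies
\[
\cL\Psi=(a-1)q\Psi+(1-3\lambda)q^2-aq_x^2-2Uq_x+F .
\]
We have $1-3\lambda<0$ and $-aq_x^2-2Uq_x\le10U^2$. Moreover,
$11U^2-P\le66\bar m^2$ by \eqref{eq:poincare}, because
$\frac{19}{20}\cdot\frac32>\frac{11}{10}$. Hence
\[
\cL\Psi\le(a-1)q\Psi+66\bar m^2 .
\]

If $a=1$, then $\max\Psi$ grows at most linearly. If $a<1$, let
$r:=1/(1-a)>1$, and multiply by $r\Psi_+^{r-1}$. The transport term
contributes $\int q\Psi_+^r$, which cancels $r(a-1)\int q\Psi_+^r$. The
viscous term is non-positive, so
\[
\frac{\d}{\d t}\int\Psi_+^r\,\d x\le66\bar m^2r\int\Psi_+^{r-1}\,\d x .
\]
By H\"older's inequality, $\norm{\Psi_+}_{L^r}$ grows at most linearly.

The Green's function of $2-\pd_x^2$ is positive and bounded. In both cases
we conclude that $q\le C\norm{\Psi_+}_{L^1}\le C(1+t)$. \qed

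\section{Strong noise and proof of Theorem \ref{thm:strong}}
\label{sec:strong}

Put $\vartheta:=1/\beta$ and $U^\vartheta(t):=\bu(\vartheta t)$. Since
$D=\beta\ep$, the function $U^\vartheta$ solves
\begin{equation}\label{eq:fast}
U_t+\vartheta\bigl(UU_x+\Gamma(U^2)\bigr)+\tfrac12\Gamma(U_x^2)=\ep U_{xx},
\qquad U(0)=u_0 .
\end{equation}
This equation belongs to the family \eqref{eq:family}, and $\vartheta\to0$
as $\nu\to\infty$.

Let $U$ be the solution of \eqref{eq:fast} with $\vartheta=0$, and set
\[
I:=\frac12\norm U_{H^1}^2,\qquad
J:=\frac16\int U_x^3\,\d x-\frac\ep2\norm{U_x}_{H^1}^2 .
\]
By hypothesis, $J(0)>0$. Taking the $H^1$ inner product of \eqref{eq:fast}
with $U_t$ and with $U$, we obtain
\[
J'=\norm{U_t}_{H^1}^2,\qquad
I'=\frac12\int U_x^3\,\d x-\ep\norm{U_x}_{H^1}^2\ge3J>0 .
\]
The Cauchy--Schwarz inequality gives $2IJ'\ge(I')^2\ge3JI'$. Thus
$JI^{-3/2}$ is non-decreasing, and
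\[
I'\ge3J(0)I(0)^{-3/2}I^{3/2}.
\]
Hence $U$ has a finite lifespan. By Lemma \ref{lem:lim}, there is a time
$t_0$ within this lifespan at which $\norm{U(t_0)}>\Lambda+2$.

By continuity in $\vartheta$, for all large $\nu$ the solution $U^\vartheta$
exists on $[0,t_0]$ and $\norm{U^\vartheta(t_0)}>\Lambda+1$. We may also
assume that $\vartheta t_0\le T$. Then $\vartheta t_0<T^*$ and
$\norm{\bu(\vartheta t_0)}>\Lambda+1$. Theorem \ref{thm:limit}, applied on
$[0,\vartheta t_0]$, completes the proof. \qed

\appendix
\section{A variational existence theorem}\label{sec:app}

In Lemma \ref{lem:wp} we used the following special case of the theory of
Pardoux, Krylov, and Rozovskii; see \cite[Theorems 4.2.4 and 4.2.5]{LR}.

\begin{thm}\label{thm:var}
Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces.
Let $\mathcal A\colon V\to V^*$ and finitely many
$\mathcal B_k\colon V\to H$ be Lipschitz maps that vanish at $0$. Suppose
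that, for some $c,C>0$ and all $f,g\in V$,
\[
2\langle\mathcal Af-\mathcal Ag,f-g\rangle
+\sum_k\norm{\mathcal B_kf-\mathcal B_kg}_H^2
\le C\norm{f-g}_H^2-c\norm{f-g}_V^2 .
\]
Then, for each $u_0\in H$, the equation
$\d u=\mathcal Au\,\d t+\sum_k\mathcal B_ku\,\d W_k$ has a unique adapted
solution with $u(0)=u_0$ and paths in
$C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$. It\^o's formula holds for
$\norm u_H^2$.
\end{thm}

\end{document}
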